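# Duality and a quadratic trace formula for algebraic stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $f_!$ and $f_*$ agree for every proper tame morphism of algebraic stacks, in motivic theories that are complete at a finite chromatic height. The orders of the stabilizers are not inverted, and the prime may be a residue characteristic. Smooth proper tame stacks therefore satisfy Atiyah duality in these theories, and projective orbifolds in characteristic zero are summands of smooth projective varieties. We deduce a trace formula for Deligne–Mumford stacks. In hermitian $K$-theory, an étale fixed point whose automorphism group $G$ is a $2$-group contributes the transfer of the form $\langle |G|\det(\mathrm{id}-df)\rangle$.

## 1. Introduction and examples

An endomorphism $f$ of a smooth proper scheme $X$ over a field $k$ has a trace in the stable motivic homotopy category $\mathrm{SH}(k)$. By a theorem of Morel, this trace lies in the Grothendieck–Witt ring $\mathrm{GW}(k)$. Hoyois expressed it in terms of fixed points.

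**Theorem 1.1** ([Hoy14, Corollary 1.10]). *If $X^f$ is étale over $k$, then*
$$\operatorname{tr}(f)=\sum_{x\in X^f}\operatorname{Tr}_{\kappa(x)/k}\langle\det(\mathrm{id}-df_x)\rangle .$$

For a stack, the left-hand side is in general undefined. Already $\Sigma^\infty_+B\mu_2$ is not dualizable, since $B\mu_2$ has mod $2$ Chow groups in every codimension. Duality for Deligne–Mumford stacks does hold with rational coefficients [Cho, Kha], but these retain only the rank and the signatures of a quadratic form. We show that duality also holds after a suitable completion, which keeps the torsion.

Fix a base scheme $B$, a prime $\ell$ and an integer $n\ge1$. For an oriented motivic ring spectrum $R$, let $v_i$ be the coefficient of $x^{\ell^i}$ in the $\ell$-series of its formal group law, so that $v_0=\ell$. Our coefficients are given by a morphism $E\to R$ of $E_\infty$-rings in $\mathrm{SH}(B)$ such that:

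- $R$ is oriented, and $v_n$ is invertible modulo $I=(v_0,\dots,v_{n-1})$;
- $R$ is dualizable as an $E$-module.

Put $F=R/v_0\otimes_R\dots\otimes_RR/v_{n-1}$. For a stack $\mathcal X$ over $B$, let $\mathrm D(\mathcal X)$ be the localization of the category of $E$-modules in $\mathrm{SH}(\mathcal X)$ at the maps inverted by $F\otimes_E-$. There are two main examples.

1. $E=R=\mathrm{MGL}[v_n^{-1}]$. Here $F$ is a form of algebraic Morava $K$-theory.
2. $E=\mathrm{KQ}$ and $R=\mathrm{KGL}=\mathrm{KQ}/\eta$, with $\ell=2$ and $n=1$ [CHN]. Here $\mathrm D$ consists of the $(2,\eta)$-complete modules over hermitian $K$-theory.

A proper morphism of stacks is *tame* if the stabilizers in its geometric fibers are linearly reductive. We call it *admissible* if it is tame, or if it is Deligne–Mumford and $\ell$ is invertible on $B$.

**Theorem 1.2.** *For every admissible proper morphism $f\colon\mathcal X\to\mathcal S$, the norm map $f_!\to f_*$ is an isomorphism of functors $\mathrm D(\mathcal X)\to\mathrm D(\mathcal S)$.*

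In particular, $f_*$ satisfies base change and the projection formula. For a smooth stack $\mathcal X$, write $M(\mathcal X)$ for the image of $\Sigma^\infty_+\mathcal X$ in $\mathrm D(B)$.

**Corollary 1.3.** *If $p\colon\mathcal X\to B$ is smooth, proper and admissible, then $M(\mathcal X)$ is dualizable. Its dual is $p_!\mathbf 1$, the Thom object of the negative of the tangent complex.*

This applies to $B\mu_\ell$ over $\mathbb Z$. It also applies over $\mathbb Z[1/\ell]$ to $\overline{\mathcal M}_{g,m}$ and to $BG$ for any finite group $G$. In characteristic zero, the resulting objects are pure motives.

**Theorem 1.4.** *Let $k$ be a field of characteristic zero and $E=R=\mathrm{MGL}[v_n^{-1}]$. Let $\mathcal X$ be a connected smooth proper Deligne–Mumford stack over $k$ with projective coarse space. Then $M(\mathcal X)$ is a retract of $M(Y)$ for some smooth projective variety $Y$.*

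Theorem 1.2 allows us to integrate cohomology classes over smooth proper stacks (§2). Let $f$ be an endomorphism of a smooth Deligne–Mumford stack $\mathcal X$. Its fixed stack $\mathcal X^f$ classifies pairs $(x,\ f(x)\simeq x)$, and $df$ acts on the pullback of $T_{\mathcal X}$ to $\mathcal X^f$. Following [Hoy14], we call the fixed points *regular* if $\mathcal X^f$ is smooth and $\mathrm{id}-df$ induces an automorphism $\varphi$ of the normal bundle of $\mathcal X^f\to\mathcal X$. The action of $\varphi$ on the Thom object of this bundle defines an automorphism $\langle\varphi\rangle$ of the unit.

**Theorem 1.5.** *Let $\mathcal X$ be a smooth, proper, admissible Deligne–Mumford stack over $B$, and let $f$ be an endomorphism with regular fixed points. Then*
$$\operatorname{tr}M(f)=\int_{\mathcal X^f}\langle\varphi\rangle\, e(T_{\mathcal X^f}).$$

Now let $k$ be a field of characteristic not $2$ and take $E=\mathrm{KQ}$. Denote the endomorphism ring of the unit of $\mathrm D(k)$ by $\widehat{\mathrm{GW}}(k)$. Suppose for a moment that $k$ has finite virtual $2$-cohomological dimension, as finitely generated fields do. Then $\mathrm{KQ}/2$ is $\eta$-complete [RSØ], so
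$$\widehat{\mathrm{GW}}(k)=\lim_j\mathrm{GW}(k)/2^j .$$
This ring contains $\mathrm{GW}(k)$ by the Arason–Pfister theorem, so no information about forms is lost.

The *mass* of a finite étale gerbe $\mathcal G$ over $k$ is $m(\mathcal G)=\int_{\mathcal G}1\in\widehat{\mathrm{GW}}(k)$.

**Theorem 1.6.** *If the geometric automorphism group $G$ of $\mathcal G$ is a $2$-group, then $m(\mathcal G)=\langle|G|\rangle$.*

Remark 5.4 reduces the mass of an arbitrary finite étale gerbe to this case.

**Corollary 1.7.** *Let $f$ be an endomorphism of a smooth proper Deligne–Mumford stack over $k$. Suppose that its fixed stack is étale, hence a disjoint union of gerbes $\mathcal G_x$ over finite separable extensions $\kappa(x)$. Then*
$$\operatorname{tr}M(f)=\sum_x\operatorname{Tr}_{\kappa(x)/k}\big(m(\mathcal G_x)\,\langle\det(\mathrm{id}-df_x)\rangle\big).$$
*If the automorphism groups $G_x$ are $2$-groups, this reads*
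$$\operatorname{tr}M(f)=\sum_x\operatorname{Tr}_{\kappa(x)/k}\big\langle|G_x|\det(\mathrm{id}-df_x)\big\rangle .$$

**Example 1.8** (A weighted projective line). Let $f[x:y]=[ax:y]$ on the stack $\mathbb P(1,2)$, with $a\in k^\times$ and $a^2\ne1$. There is one fixed point without automorphisms, where $df=a^{-2}$. There are two with group $\mu_2$, where $df=\pm a$. The trace is
$$\langle1-a^{-2}\rangle+\langle2-2a\rangle+\langle2+2a\rangle=\langle a^2-1\rangle+\langle1\rangle+\langle1-a^2\rangle=\langle1,1,-1\rangle .$$
Without the factors $|G_x|$, the sum would depend on $a$.

**Example 1.9** (Classifying stacks). For a finite $2$-group $G$, the fixed stack of the identity of $BG$ is $\coprod_{[g]}BC_G(g)$. The Euler characteristic of $BG$ is thus $\sum_{[g]}\langle|C_G(g)|\rangle$.

**Example 1.10** (Frobenius). Let $\mathcal X$ be a smooth proper Deligne–Mumford stack over $\mathbb F_q$, with $q$ odd, whose stabilizers are $2$-groups. The trace of Frobenius is $\sum_{x\in\mathcal X(\mathbb F_q)/\simeq}\langle|\mathrm{Aut}(x)|\rangle$. Its rank is the number of isomorphism classes of rational points. By contrast, Behrend's formula [Beh] counts each with weight $1/|\mathrm{Aut}(x)|$.

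The topological model for Corollary 1.3 is Cheng's duality for orbifolds in Morava $K$-theory [Che], extended in [AB]. It rests on the Tate vanishing theorem of Greenlees and Sadofsky [GS]. We use the norm maps of Hopkins and Lurie [HL], in the six-functor form of [HM], and the mass is an analog of the cardinality studied in [CSY]. The reduction to abelian stabilizers through flag bundles goes back to Quillen and to [HKR]. Lemma 3.3 is a counterpart of the Adams isomorphism, which Gepner and Heller proved in genuine equivariant motivic homotopy theory for finite groups of invertible order [GH].

The results have two limitations. Admissibility cannot be dropped (Remark 3.5). Also, we work with modules over $E$, and we do not prove a version for the Bousfield localization of the motivic sphere itself.

**Conventions.** The scheme $B$ is noetherian of finite dimension. Stacks are algebraic, of finite type over $B$, with affine diagonal. A proper morphism therefore has finite diagonal.

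## 2. Review of the six operations on stacks

For a stack $\mathcal X$, the category $\mathrm{SH}(\mathcal X)$ is the limit of the categories $\mathrm{SH}(U)$ over schemes $U$ smooth over $\mathcal X$. We use the following facts from [KR, CD].

Every morphism $f$ has adjunctions $f^*\dashv f_*$ and $f_!\dashv f^!$. The functor $f_!$ satisfies base change and the projection formula, and $f_*$ satisfies smooth base change. If $f$ is smooth, then $f^!\simeq\Sigma^{T_f}f^*$. Localization and homotopy invariance hold. Isomorphisms are detected on the residue fields of schemes smooth over $\mathcal X$ [BH, Proposition B.3].

These operations pass to $E$-modules. Since $F$ is dualizable and comes from $B$, tensoring with $F$ commutes with $f^*$, $f_*$, $f_!$ and $f^!$. All four functors thus descend to $\mathrm D$, along with their adjunctions and the above formulas.

Suppose that $f$ has finite diagonal $\delta$, and let $\pi_1,\pi_2$ be the projections of its fiber square. Restriction to the diagonal gives a transformation
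$$\nu_f\colon f^*f_!\simeq\pi_{2!}\pi_1^*\longrightarrow\pi_{2!}\delta_*\delta^*\pi_1^*\simeq\mathrm{id}.$$
Its adjoint is the *norm map* $\mathrm{Nm}_f\colon f_!\to f_*$. The transformation $\nu_f$ is compatible with base change, composition and the projection formula. The norm is an isomorphism when $f$ is proper and representable. See [HL, §4] and [HM, §4.6]. We say that $f$ is $\mathrm D$-*proper* if $\mathrm{Nm}_f$ is an isomorphism on $\mathrm D$.

For a virtual vector bundle $\xi$, put $H(\mathcal X,\xi)=\mathrm{Hom}_{\mathrm D(\mathcal X)}(\mathbf 1,\Sigma^\xi\mathbf 1)$, and put $H(\mathcal X)=H(\mathcal X,0)$. The zero section of a vector bundle $V$ gives its Euler class $e(V)\in H(\mathcal X,V)$.

A morphism $g\colon\mathcal Y\to\mathcal X$ of smooth Deligne–Mumford stacks has a fundamental class $\Sigma^{T_g}\mathbf 1\to g^!\mathbf 1$. It is constructed by deformation to the normal bundle [DJK; Kha, §3]. If $g$ is $\mathrm D$-proper, we obtain
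$$\int_g\colon H(\mathcal Y,T_g+g^*\xi)\to H(\mathcal X,\xi).$$
We write $\int_{\mathcal Y}$ when $\mathcal X=B$. The properties of fundamental classes give the following.

**(G1)** Integration is functorial and satisfies the projection formula. For smooth $g$, it commutes with base change.

**(G2)** Let $g$ be finite and unramified, and let $i\colon\mathcal Z\to\mathcal X'$ be its base change along $u\colon\mathcal X'\to\mathcal X$. If $\mathcal X'$ and $\mathcal Z$ are smooth, then
$$u^*\int_g1=\int_ie\big(N_g|_{\mathcal Z}/N_i\big).$$

For a finite separable extension of fields, integration restricts on Grothendieck–Witt rings to the transfer $\operatorname{Tr}$ defined by the field trace [Hoy14, §5]. We use the same notation on $\widehat{\mathrm{GW}}$.

## 3. Duality for stacks with finite stabilizers

We start with the formal properties of $\mathrm D$-proper morphisms. The first assertion below is standard [HM, §4.6].

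**Lemma 3.1.** *Let $f\colon\mathcal X\to\mathcal S$ have finite diagonal.*

1. *If $\mathrm{Nm}_f(\mathbf 1)$ is an isomorphism, then $f$ and all its base changes are $\mathrm D$-proper.*
2. *$\mathrm D$-proper morphisms are closed under composition. The property can be checked over the schemes smooth over $\mathcal S$, and over a Nisnevich cover of $\mathcal S$.*
3. *Let $q\colon\mathcal Y\to\mathcal X$ be proper and representable, with $\mathbf 1$ a retract of $q_*\mathbf 1$. If $fq$ is $\mathrm D$-proper, so is $f$.*

*Proof.* (1) The hypothesis gives a map $u\colon\mathbf 1\to f_!\mathbf 1$ with $\nu_f\circ f^*u=\mathrm{id}$. The existence of such a map is preserved by base change. It therefore suffices to show that
$$\mathrm{id}\otimes u\colon A\to A\otimes f_!\mathbf 1\simeq f_!f^*A$$
and $\nu_f$ are the unit and counit of an adjunction $f^*\dashv f_!$.

One triangle identity follows from the choice of $u$ and the projection formula. The other concerns the composite
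$$f_!A\xrightarrow{\mathrm{id}\otimes u}f_!A\otimes f_!\mathbf 1\simeq(f\times f)_!(A\boxtimes\mathbf 1)\xrightarrow{\ \mu\ }f_!A,$$
where $\mu$ is restriction to the diagonal. Exchanging the two factors identifies $\mu$ with
$$f_!(\mathrm{id}\otimes\nu_f)\colon f_!(A\otimes f^*f_!\mathbf 1)\to f_!A .$$
Hence the composite is the identity.

(2) Norms are compatible with composition and with smooth base change.

(3) Since $\mathrm{Nm}_{fq}$ and $\mathrm{Nm}_q$ are isomorphisms, so is $\mathrm{Nm}_f(q_*\mathbf 1)$. Pass to the retract $\mathbf 1$ and apply (1). ∎

**Lemma 3.2.** *If $q\colon\mathcal Y\to\mathcal X$ is finite étale of degree $d$ prime to $\ell$, the composite $\mathbf 1\to q_*\mathbf 1\simeq q_!\mathbf 1\to\mathbf 1$ is invertible in $\mathrm D(\mathcal X)$.*

*Proof.* We must show that it acts invertibly on $F$, and this can be checked over fields. There it is the class of a trace form of rank $d$. Since $R$ is oriented, its image in $R$ is $d$. This integer acts invertibly on $F$ because $\ell$ acts nilpotently. ∎

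The next lemma is the geometric step, and it holds before completion.

**Lemma 3.3.** *Let $f\colon B\mu_r\to B$, and let $\mathcal A=[\mathbb A^1/\mu_r]$ be the tautological line bundle on $B\mu_r$. Let $i$ be its zero section and $j$ the complementary open immersion. Then $\mathrm{Nm}_f$ is an isomorphism on the $E$-module $i^*j_*\mathbf 1$.*

*Proof.* For any line bundle, with projection $\pi$, we have
$$\pi_!j_*\mathbf 1=0\qquad\text{and}\qquad\pi_*j_*\mathbf 1\xrightarrow{\ \sim\ }i^*j_*\mathbf 1.\tag{$*$}$$
Indeed, $i^!\mathbf 1\to\pi_!\mathbf 1$ and $\pi_*\mathbf 1\to i^*\mathbf 1$ are isomorphisms by homotopy invariance. Both claims then follow from the triangle $i_*i^!\mathbf 1\to\mathbf 1\to j_*\mathbf 1$.

The projection $\pi\colon\mathcal A\to B\mu_r$ and the function $z^r$ define a finite morphism $b$. Consider
$$\mathcal A\xrightarrow{\ b\ }B\mu_r\times\mathbb A^1\xrightarrow{\ g\ }\mathbb A^1\xrightarrow{\ h\ }B .$$
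The composite $gbj$ is the open immersion $j_0\colon\mathbb G_m\to\mathbb A^1$. Put $P=b_*j_*\mathbf 1$, and let $C$ be the cofiber of $\mathrm{Nm}_g(P)$.

Over $\mathbb G_m$, the morphism $b$ is a finite section of $g$. By compatibility of norms with composition, $C$ vanishes there, so it is supported at the origin. By $(*)$,
$$h_!g_!P=f_!\pi_!j_*\mathbf 1=0,\qquad h_!g_*P=h_!j_{0*}\mathbf 1=0 .$$
Thus $h_!C=0$. As $C$ is supported on a section of $h$, we get $C=0$.

Now restrict to the origin. The preimage of $B\mu_r\times0$ under $b$ is a nilpotent thickening of the zero section, so $P$ restricts to $i^*j_*\mathbf 1$. The norm of this object is the isomorphism $0^*\mathrm{Nm}_g(P)$ followed by the exchange map
$$0^*j_{0*}\mathbf 1=0^*g_*P\longrightarrow f_*i^*j_*\mathbf 1 .$$
This map is compatible with the restriction maps out of $h_*j_{0*}\mathbf 1=f_*\pi_*j_*\mathbf 1$. Both restrictions are isomorphisms by $(*)$, so the exchange map is one too. ∎

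**Proposition 3.4.** *The morphism $f\colon B\mu_r\to B$ is $\mathrm D$-proper for every $r\ge1$.*

*Proof.* We must show that $\mathrm{Nm}_f(F)$ is an isomorphism, so we may work with $R$-modules. Let $x$ be the first Chern class of the tautological line bundle. Its $r$-th tensor power is trivial, so $[r](x)=0$.

Write $r=\ell^as$ with $s$ prime to $\ell$. Modulo $I$, the power series $[r](x)$ is $x^{\ell^{na}}$ times a unit. Hence $x^{\ell^{na}}$ lies in the ideal generated by $I$ in the cohomology of $B\mu_r$. Each $v_i^2$ with $i<n$ acts as zero on $F$. Therefore $x^m$ acts as zero on $f^*F$ for some $m$.

The $R$-modules on which $\mathrm{Nm}_f$ is an isomorphism form a thick subcategory. It is stable under tensoring with dualizable modules from $B$. By Lemma 3.3 and the Thom isomorphism, it contains the cofiber of $x$. It therefore contains $F\otimes\operatorname{cofib}(x^m)$, which has $F$ as a summand. ∎

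*Proof of Theorem 1.2.* By Lemma 3.1(1), the claim is that $\mathrm{Nm}_f(F)$ is an isomorphism in $\mathrm{SH}(\mathcal S)$. We may thus assume that $E=R$. By Lemma 3.1(2), we may assume that $\mathcal S$ is a scheme. The Keel–Mori theorem gives a coarse space $X$ of $\mathcal X$, proper over $\mathcal S$. It suffices to prove that $\mathcal X\to X$ is $\mathrm D$-proper, and this is Nisnevich local on $X$.

*Step 1: there are line bundles $L_1,\dots,L_N$ on whose sum the stabilizers act faithfully.* The stabilizers are then diagonalizable, so $\mathcal X$ is tame. For suitable $r$ they act trivially on each $L_i^{\otimes r}$, and these bundles descend to $X$ [Alp, Theorem 10.3]. Locally on $X$ we can trivialize them. This gives a morphism
$$\mathcal X\to X\times(B\mu_r)^N .$$
It is representable by faithfulness. It is proper because its source is proper and its target is separated over $X$. Proposition 3.4 and Lemma 3.1 finish this case.

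*Step 2: $\mathcal X$ is tame.* Over a strict henselization of $X$, the stack is a quotient $[U/G]$ by a finite flat group scheme [AOV, Theorem 3.2]. The regular representation of $G$ gives a vector bundle with faithful stabilizer actions. This bundle is defined over a finite étale extension of the henselization. Pushing it forward and spreading out, we obtain such a bundle $V$ Nisnevich locally on $X$.

Let $q\colon\mathcal Y\to\mathcal X$ be the bundle of complete flags in $V$. A geometric stabilizer of $\mathcal Y$ is a finite linearly reductive subgroup scheme of a Borel subgroup. Its intersection with the unipotent radical is both unipotent and linearly reductive, hence trivial. It therefore acts faithfully on the sum of the successive quotients of the flag.

By Step 1, $\mathcal Y\to X$ is $\mathrm D$-proper. By the projective bundle formula, $\mathbf 1$ is a retract of $q_*\mathbf 1$. Lemma 3.1(3) applies.

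*Step 3: $\mathcal X$ is Deligne–Mumford and $\ell$ is invertible.* Let $G$ be a finite group with Sylow $\ell$-subgroup $P$. The stack $BP$ is tame, and $BP\to BG$ is finite étale of degree prime to $\ell$. So $BG\to B$ is $\mathrm D$-proper, by Step 2 and Lemmas 3.2 and 3.1(3).

Over a strict henselization of $X$, the stack $\mathcal X$ is a quotient of a scheme by a finite group [AV, Lemma 2.2.3]. This presentation is defined over a finite étale extension of the henselization. Hence, Nisnevich locally on $X$, the stack has a finite étale cover by a scheme, of some constant degree $d$. The classifying morphism $\mathcal X\to X\times BS_d$ is proper and representable, and we conclude by composition. ∎

*Proof of Corollary 1.3.* We have $M(\mathcal X)=p_!p^!\mathbf 1$. For $A\in\mathrm D(B)$,
$$\underline{\mathrm{Hom}}(M(\mathcal X),A)\simeq p_*p^*A\simeq p_!p^*A\simeq p_!\mathbf 1\otimes A,$$
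compatibly with tensor products in $A$. ∎

**Remark 3.5.** Let $k$ have characteristic $\ell$ and let $G=\mathbb Z/\ell$. Then $BG$ is $\mathbb A^1$-contractible [MV, §4, Proposition 3.3]. So $\sigma\colon\operatorname{Spec}k\to BG$ induces an isomorphism on $H$, and base change gives $\int_\sigma1=\ell$. If $BG$ were $\mathrm D$-proper, we would get $1=\int_{BG}\int_\sigma1=\ell\int_{BG}1$, which forces $\mathrm D(k)=0$.

## 4. Proof of the trace formula

We prove Theorem 1.5. Let $p\colon\mathcal X\to B$ be the structure map and let $T=T_{\mathcal X}$. Let $\delta$ be the diagonal and $\gamma=(f,\mathrm{id})$ the graph. Both are finite and unramified. Their fiber product is $\mathcal Z=\mathcal X^f$, and we let $i\colon\mathcal Z\to\mathcal X$ be the projection. The stacks $\mathcal X$, $\mathcal X\times\mathcal X$ and $\mathcal Z$ are admissible, as are the morphisms between them.

By Corollary 1.3, the Künneth formula and Theorem 1.2,
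$$M(\mathcal X)\otimes M(\mathcal X)^\vee\simeq(p\times p)_!\Sigma^{\pi_1^*T}\mathbf 1\simeq(p\times p)_*\Sigma^{\pi_1^*T}\mathbf 1 .$$
Endomorphisms of $M(\mathcal X)$ are thus classes in $H(\mathcal X\times\mathcal X,\pi_1^*T)$. Under this identification, $M(f)$ is $\int_\gamma1$ and the evaluation map is $\int_{\mathcal X}\delta^*$. For schemes this is [Hoy14, Proposition 3.6]. That proof uses only base change, the projection formula and the identifications of lower shrieks with lower stars, so it applies here. Consequently
$$\operatorname{tr}M(f)=\int_{\mathcal X}\delta^*\int_\gamma1 .$$

In this formula, $N_\gamma$ is identified with $\gamma^*\pi_1^*T$ by $(a,b)\mapsto a-df(b)$. The map $N_i\to N_\gamma|_{\mathcal Z}\simeq i^*T$ is therefore induced by $\mathrm{id}-df$. By (G2), we have $\delta^*\int_\gamma1=\int_ie(\xi)$, where the excess bundle and the twist are determined by the sequence
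$$0\to N_i\xrightarrow{\ \mathrm{id}-df\ }i^*T\to\xi\to0.\tag{4.1}$$
On the other hand, the equality $\int_{\mathcal X}\int_i=\int_{\mathcal Z}$ identifies the twists through the sequence
$$0\to T_{\mathcal Z}\to i^*T\to N_i\to0.\tag{4.2}$$

The endomorphism $\mathrm{id}-df$ vanishes on $T_{\mathcal Z}$ and induces the automorphism $\varphi$ of $N_i$. Its image is hence a complement to $T_{\mathcal Z}$. This gives a decomposition $i^*T=T_{\mathcal Z}\oplus N_i$ in which $\mathrm{id}-df=0\oplus\varphi$, and it identifies $\xi$ with $T_{\mathcal Z}$.

Both sequences are now split. The resulting isomorphisms $T_{\mathcal Z}\oplus N_i\to i^*T$ are $\mathrm{id}\oplus\varphi$ for (4.1) and the identity for (4.2). They differ by $\langle\varphi\rangle$ on Thom objects, so
$$\int_{\mathcal X}\int_ie(\xi)=\int_{\mathcal Z}\langle\varphi\rangle\,e(T_{\mathcal Z}).\qquad∎$$

## 5. The mass of a finite gerbe

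In this section $k$ is a field of characteristic not $2$, and $E=\mathrm{KQ}$.

Over any field, $\pi_{0,0}(\mathrm{KGL}^\wedge_2)=\mathbb Z_2$. An element of $H(\mathcal X)$ therefore has a *rank* in $\mathbb Z_2$ at every field-valued point, and the rank is unchanged by field extensions. If all its ranks are units, the element acts invertibly on $F$, so it is invertible.

**Lemma 5.1.** *For an automorphism $\varphi$ of a vector bundle $V$ on a smooth stack $\mathcal X$, we have $\langle\varphi\rangle=\langle\det\varphi\rangle$ in $H(\mathcal X)$.*

*Proof.* Consider the automorphism
$$\psi=\varphi\oplus(\det\varphi)^{-1}\oplus\mathrm{id}\qquad\text{of}\qquad V\oplus\mathcal O\oplus\det V^{-1}.$$
It preserves the canonical trivialization of the determinant. Since $\mathrm{KQ}$ is $\mathrm{SL}$-oriented [PW], this bundle has a Thom class pulled back from $B\mathrm{SL}_N$, and $\psi$ fixes that class. Hence $\langle\psi\rangle=1$. ∎

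Let $\lambda\in H(B\mu_2)$ be the class of the sign representation with its standard form. Note that $\lambda^2=1$.

**Lemma 5.2.** *The $\widehat{\mathrm{GW}}(k)$-module $H(B\mu_2)$ is free on $1$ and $\lambda$.*

*Proof.* Let $p$ be the structure map. We show that $(1,\lambda)\colon\mathbf 1\oplus\mathbf 1\to p_*\mathbf 1$ is an isomorphism. This can be checked after tensoring with $\mathrm{KGL}$ and completing at $2$.

The stack $B\mu_2$ is the complement of the zero section in the square of the universal line bundle on $B\mathbb G_m$. So $p_*\mathrm{KGL}$ is the cofiber of $[2](x)=2x-\beta x^2$ on $\mathrm{KGL}[[x]]$, where $\beta$ is the Bott element. By Weierstrass division, its $2$-completion is free on $1$ and $x$. The image of $\lambda$ is $1-\beta x$. ∎

**Lemma 5.3.** *We have $m(B\mu_2)=\langle2\rangle$.*

*Proof.* By base change we may take $k$ to be a prime field. Then $\widehat{\mathrm{GW}}(k)$ and $\widehat{\mathrm{GW}}(k(t))$ are the $2$-adic completions of the Grothendieck–Witt rings.

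Let $\sigma\colon\operatorname{Spec}k\to B\mu_2$ be the universal double cover. Since $\sigma^*\lambda=1$, the class $\int_\sigma1$ is fixed under multiplication by $\lambda$. By Lemma 5.2, it equals $\alpha(1+\lambda)$ for some $\alpha\in\widehat{\mathrm{GW}}(k)$. Pulling back along the torsor $k(\sqrt t)/k(t)$ yields the trace form of that extension:
$$\alpha(1+\langle t\rangle)=\langle2\rangle+\langle2t\rangle .$$
Comparing ranks shows that $\alpha$ has rank $1$. Taking second residues at $t=0$ shows that $\alpha$ and $\langle2\rangle$ agree in the completed Witt ring. The rank and the Witt class determine an element of $\widehat{\mathrm{GW}}(k)$, so $\alpha=\langle2\rangle$.

The diagonal $\delta$ of $B\mu_2$ is the pullback of $\sigma$ along the multiplication map. Therefore $\int_\delta1=\langle2\rangle(1+\lambda\boxtimes\lambda)$. Integrating along one projection gives
$$1=\langle2\rangle\Big(\int_{B\mu_2}1+\lambda\int_{B\mu_2}\lambda\Big).$$
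Comparing coefficients by Lemma 5.2 proves the claim. ∎

*Proof of Theorem 1.6.* We argue by induction on $|G|$, the trivial group being clear. By Lemma 3.2, separable extensions of odd degree induce injections on $\widehat{\mathrm{GW}}$. After such an extension, the Galois group acts on the center of $G$ through a $2$-group, and so fixes a central element of order $2$. Dividing by it exhibits $\mathcal G$ as a $\mu_2$-gerbe $\pi\colon\mathcal G\to\mathcal G'$ over a gerbe with group $G/\mu_2$.

Put $u=\int_\pi1\in H(\mathcal G')$. The pullback of $\pi$ along itself is the trivial gerbe $\mathcal G\times B\mu_2$. Base change and Lemma 5.3 give $\pi^*u=\langle2\rangle$. In particular $u$ has rank $1$ everywhere, so it is invertible. The projection formula gives
$$u^2=\int_\pi\pi^*u=\langle2\rangle u,$$
whence $u=\langle2\rangle$. Thus $m(\mathcal G)=\int_{\mathcal G'}u=\langle2\rangle\,m(\mathcal G')=\langle|G|\rangle$. ∎

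*Proof of Corollary 1.7.* The stack is admissible because $2$ is invertible. Since the fixed stack is étale, $\mathrm{id}-df$ is invertible along it and the Euler class in Theorem 1.5 is $1$. The determinant of $\mathrm{id}-df$ on $\mathcal G_x$ is an element of $\kappa(x)^\times$. Now apply Lemma 5.1, and integrate first over $\mathcal G_x\to\operatorname{Spec}\kappa(x)$ and then over $\operatorname{Spec}\kappa(x)\to\operatorname{Spec}k$. The second formula follows from Theorem 1.6. ∎

**Remark 5.4.** Let $\mathcal G$ be any finite étale gerbe, with group $G$. Choose a finite quotient of $\pi_1(\mathcal G)$ into which $G$ injects, and take the preimage of a Sylow $2$-subgroup. After an extension of $k$ of odd degree, this gives a finite étale cover $q\colon\mathcal P\to\mathcal G$ of odd degree $d$. The automorphism group of $\mathcal P$ and the monodromy group of $\mathcal P\times_{\mathcal G}\mathcal P\to\mathcal P$ are $2$-groups.

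The class $\tau=q^*\int_q1$ comes from an element of the Burnside ring of that monodromy group. Its marks are odd and at most $d$, so $\prod_a(\tau-a)=0$, where $a$ runs over $1,3,\dots,d$. Write
$$1-\prod_a(1-t/a)=t\sum_jh_jt^j,\qquad h_j\in\mathbb Z_{(2)} .$$
Then $\tau^{-1}=\sum_jh_j\tau^j$. Lemma 3.2 and the projection formula give
$$m(\mathcal G)=\int_{\mathcal P}\tau^{-1}=\sum_jh_j\int_{\mathcal P_j}1,$$
where $\mathcal P_j$ is the fiber product of $j+1$ copies of $\mathcal P$ over $\mathcal G$. Theorem 1.6 computes each term. For instance, $m(BS_3)=\langle2\rangle-\tfrac13$.

## Appendix A. Purity of orbifold motives

We prove Theorem 1.4. Put $M=M(\mathcal X)$ and $d=\dim\mathcal X$.

By [Kre, Theorem 4.4], there is a vector bundle $V$ on $\mathcal X$ with faithful stabilizer actions. Let $Z_m\to\mathcal X$ classify surjections $\mathcal O^m\to V$. It has trivial stabilizers and is open in the coarse space of $V^{\oplus m}$, so it is a smooth quasi-projective variety. The standard approximation of classifying spaces [MV, §4.2] gives $M=\operatorname{colim}_mM(Z_m)$.

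On smooth quasi-projective varieties, $\mathrm{MGL}^{2*+j,*}$ vanishes for $j>0$, and $\mathrm{MGL}^{2*,*}$ restricts surjectively to open subsets [Lev, Hoy15]. The same holds for $R$. The map $Z_m\to Z_{m+1}$ is the zero section of a vector bundle followed by an open immersion, so it is surjective on $R^{2*,*}$.

Let $\mathcal W$ be $\mathcal X\times\mathcal X$, or $\mathcal X\times Y$ with $Y$ smooth and projective. The Milnor sequence now shows that $R^{2*+j,*}(\mathcal W)=0$ for $j>0$. Dividing by one $v_i$ at a time, we obtain
$$F^{2*,*}(\mathcal W)=(F\otimes_RF)^{2*,*}(\mathcal W)=R^{2*,*}(\mathcal W)/I.\tag{A.1}$$

By Theorem 1.2, the functor $\mathrm{Hom}(M,F\otimes-)$ on $R$-modules commutes with filtered colimits. The canonical map $M\to F\otimes M$ therefore lifts to a map $s\colon M\to F\otimes M(Z_m)$ for some $m$. Let $Y$ be a smooth projective compactification of $Z_m$. By duality for $Y$ and (A.1), the composite
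$$M\xrightarrow{\ s\ }F\otimes M(Z_m)\to F\otimes M(Y)$$
is induced by a map $a\colon M\to M(Y)$.

Under the Thom isomorphism, $\mathrm{Nm}_p(\mathbf 1)$ corresponds to a pairing $c\in R^{2d,d}(\mathcal X\times\mathcal X)$. This pairing is perfect in $\mathrm D(k)$. Extend its restriction to $Z_m\times Z_m$ to a class $\bar c\in R^{2d,d}(Y\times Y)$. By construction, $\bar c\circ(a\otimes a)$ and $c$ have the same image in $(F\otimes_RF)$-cohomology. By (A.1), they are congruent modulo $I$.

It follows that the composite
$$M\xrightarrow{\ a\ }M(Y)\xrightarrow{\ \bar c\ }\Sigma^{2d,d}M(Y)^\vee\xrightarrow{\ a^\vee\ }\Sigma^{2d,d}M^\vee\xrightarrow{\ c^{-1}\ }M$$
has the form $\mathrm{id}+\sum_{i<n}v_iu_i$. The $v_i$ are central and act nilpotently on $F$, so this composite is invertible in $\mathrm D(k)$. Hence $M$ is a retract of $M(Y)$. ∎

## References

- [AB] M. Abouzaid, A. Blumberg, *Arnold conjecture and Morava K-theory*, arXiv:2103.01507.
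- [AOV] D. Abramovich, M. Olsson, A. Vistoli, *Tame stacks in positive characteristic*, Ann. Inst. Fourier 58 (2008).
- [AV] D. Abramovich, A. Vistoli, *Compactifying the space of stable maps*, J. Amer. Math. Soc. 15 (2002).
- [Alp] J. Alper, *Good moduli spaces for Artin stacks*, Ann. Inst. Fourier 63 (2013).
- [BH] T. Bachmann, M. Hoyois, *Norms in motivic homotopy theory*, Astérisque 425 (2021).
- [Beh] K. Behrend, *The Lefschetz trace formula for algebraic stacks*, Invent. Math. 112 (1993).
- [CHN] B. Calmès, Y. Harpaz, D. Nardin, *A motivic spectrum representing hermitian K-theory*, preprint (2024).
- [CSY] S. Carmeli, T. Schlank, L. Yanovski, *Ambidexterity in chromatic homotopy theory*, Invent. Math. 228 (2022).
- [Che] M. C. Cheng, *Poincaré duality in Morava K-theory for classifying spaces of orbifolds*, arXiv:1305.2731.
- [Cho] U. Choudhury, *Motives of Deligne–Mumford stacks*, Adv. Math. 231 (2012).
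- [CD] C. Chowdhury, A. D'Angelo, *Non-representable six-functor formalisms*, preprint (2024).
- [DJK] F. Déglise, F. Jin, A. Khan, *Fundamental classes in motivic homotopy theory*, J. Eur. Math. Soc. 23 (2021).
- [GH] D. Gepner, J. Heller, *The tom Dieck splitting theorem in equivariant motivic homotopy theory*, J. Inst. Math. Jussieu 22 (2023).
- [GS] J. Greenlees, H. Sadofsky, *The Tate spectrum of $v_n$-periodic complex oriented theories*, Math. Z. 222 (1996).
- [HM] C. Heyer, L. Mann, *6-functor formalisms and smooth representations*, arXiv:2410.13038.
- [HKR] M. Hopkins, N. Kuhn, D. Ravenel, *Generalized group characters and complex oriented cohomology theories*, J. Amer. Math. Soc. 13 (2000).
- [HL] M. Hopkins, J. Lurie, *Ambidexterity in K(n)-local stable homotopy theory*, preprint (2013).
- [Hoy14] M. Hoyois, *A quadratic refinement of the Grothendieck–Lefschetz–Verdier trace formula*, Algebr. Geom. Topol. 14 (2014).
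- [Hoy15] M. Hoyois, *From algebraic cobordism to motivic cohomology*, J. Reine Angew. Math. 702 (2015).
- [Kha] A. Khan, *Virtual fundamental classes of derived stacks I*, arXiv:1909.01332.
- [KR] A. Khan, C. Ravi, *Generalized cohomology theories for algebraic stacks*, arXiv:2106.15001.
- [Kre] A. Kresch, *On the geometry of Deligne–Mumford stacks*, Proc. Sympos. Pure Math. 80 (2009).
- [Lev] M. Levine, *Comparison of cobordism theories*, J. Algebra 322 (2009).
- [MV] F. Morel, V. Voevodsky, *$\mathbb A^1$-homotopy theory of schemes*, Publ. Math. IHÉS 90 (1999).
- [PW] I. Panin, C. Walter, *On the motivic commutative ring spectrum BO*, St. Petersburg Math. J. 30 (2019).
- [RSØ] O. Röndigs, M. Spitzweck, P. A. Østvær, *The motivic Hopf map solves the homotopy limit problem for K-theory*, Doc. Math. 23 (2018).
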